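# A monotonicity proof of the convergence theorem for hardening elastoplasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanelli characterized quasistatic elastoplastic evolutions as the zeros of a functional, and used this to prove convergence of space, time and space-time approximations. We give a direct proof of his convergence theorem. One pointwise monotonicity inequality and Fatou's lemma replace compactness of trajectories, lower semicontinuity of varying integral functionals, and duality for Mosco convergence. The proof also gives strong convergence, uniformly in time. As printed, the theorem fails for some θ-schemes with θ < 1. We give counterexamples, and we prove its conclusion in every case in which it is true.

## 1. The theorem

We follow [St], with the numbering of its arXiv version.

Let $Y$ be a real reflexive Banach space and let $A:Y\to Y^*$ be bounded, linear and symmetric. Put $\phi(v)=\frac12\langle Av,v\rangle$. We write $|\cdot|$ for the norms of $Y$ and $Y^*$, and $\|\cdot\|_\infty$ for the essential supremum over $[0,T]$. Fix $\alpha,L>0$ and $\theta\in[\frac12,1]$.

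A *potential* is a proper, convex, lower semicontinuous, positively 1-homogeneous function $\psi:Y\to(-\infty,\infty]$ whose domain $C$ satisfies
$$\langle Av,v\rangle\ge\alpha|v|^2\quad\text{for all $v$ in the linear space } C-C. \tag{1}$$
It is the support function of the closed convex set $K=\partial\psi(0)$. Data $(\psi,\ell,y_0)$ are *admissible* if $\psi$ is a potential, $\ell:[0,T]\to Y^*$ is $L$-Lipschitz, and $y_0$ is *stable*, meaning $\ell(0)-Ay_0\in K$.

The evolution problem is to find $y\in W^{1,1}(0,T;Y)$ with
$$\ell-Ay\in\partial\psi(y')\ \text{ a.e.},\qquad y(0)=y_0. \tag{P}$$

For a partition $0=t_0<\dots<t_N=T$, put $\tau_i=t_i-t_{i-1}$, $\tau=\max_i\tau_i$ and $s_i=t_{i-1}+\theta\tau_i$. The θ-scheme is
$$\sigma^i:=\ell(s_i)-A(y^{i-1}+\theta e^i)\in\partial\psi(e^i),\qquad e^i=y^i-y^{i-1},\qquad y^0=y_0. \tag{S}$$
The piecewise affine interpolant $\hat y$ of the $y^i$ is called the *polygon*.

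**The variational principle.** Let $\chi\ge0$ vanish only at $0$, and set
$$F(z)=\int_0^T\big[\psi(z')+\psi^*(\ell-Az)-\langle\ell-Az,z'\rangle\big]\,dt+\chi(z(0)-y_0).$$
By Fenchel's inequality the bracket is nonnegative, and it vanishes exactly when $\ell-Az\in\partial\psi(z')$. Hence $z$ solves (P) if and only if $F(z)=0=\min F$. In the same way, the solutions of (S) are the zeros of
$$\sum_i\big[\psi(e^i)+\psi^*(\sigma^i)-\langle\sigma^i,e^i\rangle\big]+\chi(y^0-y_0).$$
These are Theorem 3.1 and Lemma 6.3 of [St], with their original immediate proofs. The substantial result of [St] is the convergence theorem, Theorem 7.1, which contains Theorems 5.3 and 6.5. This is the result whose proof we simplify.

Recall that $\psi_j\to\psi$ *in the sense of Mosco* if:

- **(M1)** $v_j\rightharpoonup v$ implies $\liminf\psi_j(v_j)\ge\psi(v)$;
- **(M2)** for each $v$ there are $w_j\to v$ with $\psi_j(w_j)\to\psi(v)$.

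Both properties pass to subsequences. A constant sequence of potentials converges in this sense.

**Theorem 1.** *Let $(\psi,\ell,y_0)$ and $(\psi_h,\ell_h,y_{0,h})$ be admissible. Suppose that, as $h\to0$, $\psi_h\to\psi$ in the sense of Mosco, $\ell_h\to\ell$ pointwise, and $y_{0,h}\to y_0$. Let $P_n$ be partitions whose mesh tends to zero.*

*Then (P) has unique solutions $y$ and $y_h$ for these data, and (S) has unique polygons $\hat y_n$ and $\hat y_{n,h}$ on $P_n$. Consider the following limits, along arbitrary sequences of indices:*

- *(a) $\hat y_{n,h}\to y_h$ as $n\to\infty$, with $h$ fixed;*
- *(b) $\hat y_{n,h}\to\hat y_n$ as $h\to0$, with $n$ fixed;*
- *(c) $\hat y_n\to y$ as $n\to\infty$;*
- *(d) $y_h\to y$ as $h\to0$;*
- *(e) $\hat y_{n,h}\to y$ as $(n,h)\to(\infty,0)$.*

*Limits (b) and (d) always hold, both in $C([0,T];Y)$ and weakly-star in $W^{1,\infty}(0,T;Y)$. Limits (a), (c) and (e) hold in both senses if and only if the velocities of the polygons concerned are bounded in $L^\infty(0,T;Y)$. The velocities are bounded if, for some $q\in[0,1)$, all the partitions satisfy*
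$$(1-\theta)\tau_{i-1}\le q\,\theta\tau_i\qquad(i\ge2). \tag{2}$$

Condition (2) holds for arbitrary partitions when $\theta=1$, and for constant steps when $\theta>\frac12$.

### Relation to the statement in [St]

**The velocity bound.** Theorem 7.1 of [St] asserts the five weak-star limits for all $\theta\in[\frac12,1]$ and all partitions. Section 4 shows that this is false. The original proof relies on the stability estimate in Lemma 6.4 of [St]. For $\frac12<\theta<1$, that lemma covers only constant steps. For $\theta=\frac12$, its proof uses the constraint $\ell-A\hat y\in K$ throughout each step, although the scheme imposes it only at the midpoint.

Weak-star convergent sequences are bounded, so our condition excludes no true instance. Section 5 also treats unbounded velocities.

**Subspaces.** In [St] the approximations lie in closed subspaces $Y_h$, on which $A_h$ is identified with $A$ (equation (5.10) there). They therefore solve (P) or (S) with data $(\psi_h,\ell_h,y_{0,h})$. Since $Y_h$ is closed, the limit in (a) stays in $Y_h$, and the subspaces need no further mention. Conforming finite elements correspond to $\psi_h=\psi$ on $Y_h$ and $\psi_h=\infty$ elsewhere.

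**Coercivity.** Condition (1) for $\psi_h$ is hypothesis (5.6) of [St]. It passes to $\psi$ by (M2).

**Initial data.** Stability of $y_{0,h}$ is implicit in [St]. It is necessary for $y_h$ to exist, because $\ell_h-Ay_h$ is continuous and lies a.e. in the closed set $\partial\psi_h(0)$. See also the remark at the end of Section 3.

## 2. Earlier proofs and what is new

Existence through a Cauchy estimate for implicit Euler polygons goes back to Moreau [Mor]. Mielke and Theil [MT] proved the Lipschitz bound and an $O(\sqrt\tau)$ error estimate for $\theta=1$. Han and Reddy [HR] proved strong convergence of semidiscrete and fully discrete approximations without extra regularity of the solution. They work in Hilbert spaces, with additional approximation hypotheses.

For general Mosco-convergent potentials, the simplest proofs I know follow one of two routes.

- **The variational route** [St] extracts weak-star limits of trajectories and proves a liminf inequality for $F$. It imports two theorems: continuity of Fenchel conjugation under Mosco convergence [At, Theorem 3.18], and a liminf theorem for varying integral functionals [St2, Corollary 4.4], obtained through Young measures.
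- **The energetic route** [MRS] uses a Helly selection theorem, closedness of the stable sets, and upper and lower energy estimates. It covers much more general energies, with fully implicit time stepping. For quadratic energies in Hilbert spaces it yields strong convergence; see [Mi].

The new step here is to compare the approximation with the solution *at each fixed time*, by Lemma 4, and then integrate with the scalar Fatou lemma. No subsequence of trajectories is extracted, no conjugate function appears, and none of the theorems just listed is used.

Beyond basic convex analysis, we need only two facts about reflexive spaces. Bounded sequences have weakly convergent subsequences, and Lipschitz curves are integrals of their a.e. derivatives.

The argument gives strong uniform convergence under the hypotheses of [St], where weak-star convergence is asserted. To my knowledge, the counterexamples in Section 4 have not been recorded.

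Lemmas 2 and 3 adapt the classical arguments of [Mor, MT] and are proved in full. Lemma 4 is an elementary relative of Mosco's stability theorem for variational inequalities [Mos] and Attouch's theorem on convergence of subdifferentials [At].

## 3. Proof of Theorem 1

### 3.1. Four formulas

Since $\psi$ is the support function of $K$,
$$\sigma\in\partial\psi(v)\iff\sigma\in K\ \text{ and }\ \langle\sigma,v\rangle\ge\psi(v). \tag{3}$$
In that case $\langle\sigma-k,v\rangle\ge0$ for every $k\in K$. In particular $\partial\psi$ is monotone. Also, $\partial\psi(\lambda v)=\partial\psi(v)$ for $\lambda>0$.

For $g\in L^\infty(0,T;Y^*)$, call $z\in W^{1,1}(0,T;Y)$ a *$(\psi,g)$-curve* if its *force* $\sigma=g-Az$ lies in $\partial\psi(z')$ a.e. Integrating $\langle k,z'\rangle\le\langle\sigma,z'\rangle$ and taking the supremum over $k\in K$ gives
$$\psi(z(t)-z(s))\le\int_s^t\langle\sigma,z'\rangle\qquad(s\le t). \tag{4}$$
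In particular, $z(t)-z(s)\in C$.

If $\tilde z$ is a $(\tilde\psi,\tilde g)$-curve with force $\tilde\sigma$, the chain rule gives
$$\frac{d}{dt}\phi(z-\tilde z)=\langle g-\tilde g,z'-\tilde z'\rangle-\langle\sigma-\tilde\sigma,z'-\tilde z'\rangle. \tag{5}$$

Finally, a polygon is an exact solution for a nearby load. On $(t_{i-1},t_i)$ put
$$g(t)=\sigma^i+A\hat y(t)=\ell(s_i)+A\big(\hat y(t)-\hat y(s_i)\big).$$
Then
$$\hat y\text{ is a $(\psi,g)$-curve, and }\ \|g-\ell\|_\infty\le\big(L+\|A\|\,\|\hat y'\|_\infty\big)\tau. \tag{6}$$

### 3.2. Fixed data

**Lemma 2.** *For admissible data, (S) has a unique solution. Under (2),*
$$\|\hat y'\|_\infty\le\frac{1+q}{1-q}\,\frac L\alpha .$$

*Proof.* Step $i$ of (S) is the optimality condition for minimizing
$$e\mapsto\theta\phi(e)+\psi(e)-\langle\ell(s_i)-Ay^{i-1},e\rangle.$$
This function is lower semicontinuous. By (1), it is coercive and strictly convex on its domain $C$. So it has a unique minimizer.

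Put $e^0=0$, $s_0=\tau_0=0$ and $\sigma^0=\ell(0)-Ay_0$. Since $\sigma^{i-1}\in K$, we have $\langle\sigma^i-\sigma^{i-1},e^i\rangle\ge0$. That is,
$$\langle A(\theta e^i+(1-\theta)e^{i-1}),e^i\rangle\le\langle\ell(s_i)-\ell(s_{i-1}),e^i\rangle .$$
On $C-C$, the norm $|v|_A=\langle Av,v\rangle^{1/2}\ge\sqrt\alpha\,|v|$ comes from an inner product. Cauchy–Schwarz gives
$$\theta|e^i|_A\le(1-\theta)|e^{i-1}|_A+\frac L{\sqrt\alpha}\big(\theta\tau_i+(1-\theta)\tau_{i-1}\big). \tag{7}$$
Let $a=\max_{i\ge1}|e^i|_A/\tau_i$. Dividing by $\theta\tau_i$ and using (2) yields $a\le qa+(1+q)L/\sqrt\alpha$. Since $\|\hat y'\|_\infty\le a/\sqrt\alpha$, the bound follows. ∎

**Lemma 3.** *For admissible data, (P) has a unique solution, and $\|y'\|_\infty\le L/\alpha$.*

*Proof.* Let $z$ be a $(\psi,g)$-curve and $\tilde z$ a $(\psi,\tilde g)$-curve with the same initial value. Their difference lies in $C-C$ by (4). So (1), (5) and monotonicity give
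$$\frac\alpha2\|z-\tilde z\|_\infty^2\le\|g-\tilde g\|_\infty\int_0^T|z'-\tilde z'|. \tag{8}$$
This proves uniqueness.

For existence, take polygons $z_n$ with $\theta=1$ and mesh tending to zero. They are $L/\alpha$-Lipschitz by Lemma 2 with $q=0$. By (6) and (8), they converge uniformly to an $L/\alpha$-Lipschitz curve $y$ with $y(0)=y_0$. Their forces $\sigma_n$ converge uniformly to the continuous function $\sigma=\ell-Ay$, which therefore takes values in $K$. By (4),
$$\psi(z_n(t)-z_n(s))\le\langle\sigma(s),z_n(t)-z_n(s)\rangle+\frac L\alpha\int_s^t|\sigma_n(r)-\sigma(s)|\,dr .$$
Let $n\to\infty$, divide by $t-s$, and let $t\downarrow s$. Lower semicontinuity of $\psi$ gives $\psi(y'(s))\le\langle\sigma(s),y'(s)\rangle$ for a.e. $s$. By (3), $y$ solves (P). ∎

### 3.3. Varying data

Estimate (8) used monotonicity and coercivity for a single potential. The next lemma says that both survive asymptotically when the potential varies.

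**Lemma 4.** *Let potentials $\psi_j$ converge to a potential $\psi$ in the sense of Mosco. Let $v_j\in\operatorname{dom}\psi_j$ be a bounded sequence, and let $v\in\operatorname{dom}\psi$.*

*(i) If $\sigma_j\in\partial\psi_j(v_j)$ is bounded and $\sigma\in\partial\psi(v)$, then $\liminf\langle\sigma_j-\sigma,v_j-v\rangle\ge0$.*

*(ii) If $\limsup\phi(v_j-v)\le0$, then $v_j\to v$.*

*Proof.* Take $w_j\to v$ as in (M2).

(i) Pass to a subsequence along which the lower limit is a limit and $v_j\rightharpoonup u$. Then
$$\langle\sigma_j,v_j-v\rangle=\langle\sigma_j,v_j-w_j\rangle+o(1)\ge\psi_j(v_j)-\psi_j(w_j)+o(1).$$
By (M1), the lower limit of the right side is at least
$$\psi(u)-\psi(v)\ge\langle\sigma,u-v\rangle=\lim\langle\sigma,v_j-v\rangle.$$

(ii) For large $j$, both $v_j$ and $w_j$ lie in $\operatorname{dom}\psi_j$. Hence
$$\tfrac\alpha2|v_j-w_j|^2\le\phi(v_j-w_j)=\phi(v_j-v)+o(1).\qquad∎$$

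**Proposition 5.** *Let $y$ solve (P) with admissible data, and let potentials $\psi_j$ converge to $\psi$ in the sense of Mosco. Let $z_j$ be $(\psi_j,g_j)$-curves with*
$$z_j(0)\to y_0,\qquad\|g_j-\ell\|_\infty\to0,\qquad\sup_j\|z_j'\|_\infty<\infty.$$
*Then $z_j\to y$ in $C([0,T];Y)$ and weakly-star in $W^{1,\infty}(0,T;Y)$.*

*Proof.* The forces $\sigma_j=g_j-Az_j$ and $\sigma=\ell-Ay$ are uniformly bounded. So are the scalar functions
$$m_j=\langle\sigma_j-\sigma,z_j'-y'\rangle.$$
By Lemma 4(i), $\liminf m_j(t)\ge0$ for a.e. $t$. Integrating (5) and applying Fatou's lemma gives, for every $t$,
$$\limsup_j\phi(z_j(t)-y(t))=-\liminf_j\int_0^tm_j\le0 .$$
By (4) and $z_j(0)\to y_0$, Lemma 4(ii) applies to $v_j=z_j(t)-z_j(0)$ and $v=y(t)-y_0$. Thus $z_j(t)\to y(t)$. The common Lipschitz bound makes the convergence uniform.

It follows that $\int_0^T\langle f,z_j'-y'\rangle\to0$ for step functions $f$. By density and the velocity bound, this extends to all $f\in L^1(0,T;Y^*)$. ∎

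### 3.4. The five limits

Existence, uniqueness and the sufficiency of (2) are Lemmas 2 and 3. Note that $\ell_h\to\ell$ uniformly, because the loads have a common Lipschitz constant.

**Limit (d).** Apply Proposition 5 to $y_h$, using the bound in Lemma 3.

**Limits (a), (c), (e).** If the velocities are bounded, Proposition 5 applies to the polygons by (6). In (a) and (c) the sequence of potentials is constant. Conversely, weak-star convergence implies bounded velocities, by the uniform boundedness principle.

**Limit (b).** Fix the partition and suppose inductively that $y_h^{i-1}\to y^{i-1}$. By (7), $e_h^i$ is bounded independently of $h$, and hence so is $\sigma_h^i$. Subtracting the two schemes gives
$$\theta A(e_h^i-e^i)=-(\sigma_h^i-\sigma^i)+o(1)\quad\text{in }Y^*.$$
Pair this with $e_h^i-e^i$. Lemma 4(i) gives $\limsup\phi(e_h^i-e^i)\le0$, and Lemma 4(ii) gives $e_h^i\to e^i$. So all nodal values converge strongly, and (b) holds even in the norm of $W^{1,\infty}$.

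This proves Theorem 1. ∎

**Remark.** Limits (b) and (e) make sense even if $y_{0,h}$ is not stable. Both (b) and the "if and only if" for (e) remain true in that case. The proof of (e) did not use this stability, and the proof of (b) used it only to bound $e_h^i$.

To get that bound otherwise, suppose $|e_h^i|\to\infty$ along a subsequence. Then $u_h=e_h^i/|e_h^i|^2\to0$, whereas $\psi_h(u_h)=\langle\sigma_h^i,u_h\rangle\le-\theta\alpha+o(1)$. This contradicts (M1).

## 4. The velocity bound can fail

In both examples $Y=\mathbb R$, $A=1$, $y_{0,h}=y_0=0$ and $\psi_h=\psi$. All hypotheses of [St] hold with $Y_h=Y$.

**Example 1: any $\theta\in[\frac12,1)$, variable steps.** Let $\psi(v)=|v|$, $\ell_h(t)=\ell(t)=t$ and $T=2$. For small $\varepsilon>0$, take a partition of mesh $\varepsilon$ with the three consecutive nodes
$$1-\theta\varepsilon,\qquad1+(1-\theta)\varepsilon,\qquad1+(1-\theta)\varepsilon+\varepsilon^2 .$$
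Up to the second of these nodes we have $s_i\le1$, so $y^i=0$. On the next step, (S) gives
$$\theta e^i=s_i-1=(1-\theta)\varepsilon+\theta\varepsilon^2.$$
The velocity on that step is $1+\frac{1-\theta}{\theta\varepsilon}$, which tends to infinity as $\varepsilon\to0$. So (a), (c) and (e) fail in the weak-star topology of $W^{1,\infty}$.

**Example 2: $\theta=\frac12$, constant steps.** Let $\psi=0$, $T=1$ and $t_i=i/n$. The scheme is $y^i+y^{i-1}=2\ell(s_i)$. For the $\frac\pi2$-Lipschitz load
$$f_n(t)=\frac{\sin(n\pi t)}{2n},$$
its solution is $y^i=(-1)^{i-1}i/n$.

Take $\ell_h=f_{\lceil1/h\rceil}$ and $\ell=0$. Then $y=0$, but $|\hat y_{n,1/n}(1)|=1$. So (e) fails even pointwise.

Moreover, the velocity on the last step is a bounded linear functional on the Banach space of Lipschitz loads vanishing at $0$. Its modulus at $f_n$ is $2n-1$. By the uniform boundedness principle, some single Lipschitz load has unbounded discrete velocities. For that load, (c) fails in the weak-star topology.

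## 5. Uniform convergence without a velocity bound

This section is not needed for Theorem 1. It shows what remains true when the weak-star statement fails. Put
$$r^i=\ell(s_i)-\theta\ell(t_i)-(1-\theta)\ell(t_{i-1}),\qquad R(\ell)=\sum_i|r^i|.$$
Note that $|r^i|\le\int_{t_{i-1}}^{t_i}|\ell'|\le L\tau_i$. Below, $c$ denotes constants depending only on $\alpha$, $\|A\|$, $L$ and $T$.

**Proposition 6.** *For admissible data and any partition,*
$$\|\hat y-y\|_\infty\le c\big(\sqrt\tau+R(\ell)\big).$$
*If $\theta>\frac12$, then also $\|\hat y-y\|_\infty\le c\sqrt{\tau/(2\theta-1)}$.*

*Proof.* The force $\sigma=\ell-Ay$ is $c$-Lipschitz with values in $K$. Put
$$d^i=y^i-y(t_i),\qquad\delta^i=d^i-d^{i-1},\qquad k^i=\theta\sigma(t_i)+(1-\theta)\sigma(t_{i-1})\in K.$$
Then $d^i,\delta^i\in C-C$ and $A(d^{i-1}+\theta\delta^i)=r^i+k^i-\sigma^i$. Pair this identity with $\delta^i=e^i-\int_{t_{i-1}}^{t_i}y'$. By (3),
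$$\langle k^i-\sigma^i,e^i\rangle\le0,\qquad\langle\sigma^i-k^i,y'\rangle\le\langle\sigma-k^i,y'\rangle\le c\tau_i\quad\text{a.e. on }(t_{i-1},t_i).$$
Therefore
$$\phi(d^i)-\phi(d^{i-1})+(2\theta-1)\phi(\delta^i)\le\langle r^i,\delta^i\rangle+c\tau_i^2 .$$

Let $D=\max_i|d^i|$. Since $d^0=0$, summation gives $\frac\alpha2D^2\le2DR(\ell)+c\tau$. Hence $D\le c(\sqrt\tau+R(\ell))$.

If $\theta>\frac12$, use instead
$$\langle r^i,\delta^i\rangle\le(2\theta-1)\phi(\delta^i)+\frac{L^2\tau_i^2}{2\alpha(2\theta-1)}$$
to get $D^2\le c\tau/(2\theta-1)$. In both cases, conclude from $\|\hat y-y\|_\infty\le D+L\tau/\alpha$. ∎

**Corollary 7.** *In the setting of Theorem 1, with arbitrary partitions, limits (a)–(d) hold in $C([0,T];Y)$ for every $\theta\in[\frac12,1]$. So does (e), provided that $\theta>\frac12$ or $\ell_h'\to\ell'$ in $L^1(0,T;Y^*)$.*

*Proof.* Limits (b) and (d) are in Theorem 1. Write $R_n$ for $R$ on $P_n$. It is a seminorm with $R_n(f)\le\|f'\|_{L^1}$. For $f\in C^1$ we have $R_n(f)\to0$, since $r^i$ vanishes on affine functions and $f'$ is uniformly continuous. By density, $R_n(f)\to0$ for every $f\in W^{1,1}(0,T;Y^*)$. Proposition 6 now gives (a) and (c).

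For (e), apply Proposition 6 to $\hat y_{n,h}-y_h$ and then use (d). If $\theta>\frac12$, the second estimate is uniform in $h$. Otherwise use the first, with $R_n(\ell_h)\le R_n(\ell)+\|\ell_h'-\ell'\|_{L^1}$. ∎

Example 2 shows that the proviso for (e) cannot simply be omitted.
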